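\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thmX}{Theorem}
\renewcommand{\thethmX}{\Alph{thmX}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\K}{\mathrm{K}}
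\newcommand{\Ktop}{\mathrm{K}^{\mathrm{top}}}
\newcommand{\Dqc}{\mathbf{D}_{\mathrm{qc}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cl}{\mathrm{cl}}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cofib}{Cofib}

\title{The lattice property for singular stacks by noetherian induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Khan proved that complexified topological K-theory and periodic cyclic homology agree on perfect complexes over a complex derived stack of finite type with separated diagonal and nice stabilizers.
  We deduce this from the case of affine schemes by an induction on graded rings.
  The induction replaces cdh descent for stacks, equivariant resolution of singularities, and the comparison theorem for smooth quotient stacks.
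  The appendix removes the hypothesis on stabilizers for quotient stacks with enough perfect complexes.
\end{abstract}

\maketitle

\setlength{\parindent}{0em}
\parskip 0.6em

Blanc \cite{Blanc} attaches to each $\bC$-linear stable $\infty$-category $\sC$ a topological K-theory spectrum, together with a Chern character valued in periodic cyclic homology.
In the terminology of \cite{Khan}, $\sC$ has the \emph{lattice property} if this gives an isomorphism
\[
  \Ktop(\sC) \otimes \bC \to \HP(\sC).
\]

Noncommutative Hodge theory predicts the property for all smooth and proper $\sC$ (see \cite{KKP}, \cite[Conj.~1.7]{Blanc}).
For categories of perfect complexes, it was established for schemes by Blanc, for derived schemes by Konovalov \cite{Konovalov}, and for smooth Deligne--Mumford stacks and many smooth quotient stacks by Halpern-Leistner and Pomerleano \cite{HLP}.
Singular stacks were treated by Khan.
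We give a simpler proof of his main theorem, in its general form \cite[Thm.~2.1]{Khan}:

\begin{thmX}[Khan]\label{thm:main}
  Let $\sX$ be a derived algebraic stack of finite type over $\bC$.\footnote{%
    Our stacks and algebraic spaces are all quasi-separated.
    This is also implicit in \cite{Khan}, through the local structure theorem used there.
  }
  Suppose that its diagonal is separated and that its stabilizers are nice, i.e., have tori as identity components.
  Then $\Perf(\sX)$ has the lattice property.
  This applies in particular to:
  \begin{enumerate}[label={\upshape(\roman*)}]
    \item derived Deligne--Mumford stacks of finite type with separated diagonal;
    \item quotients $[X/G]$ of a derived algebraic space of finite type by an affine algebraic group whose identity component is diagonalizable.
  \end{enumerate}
\end{thmX}

The proof in \cite{Khan} is a reduction to smooth stacks.
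It derives cdh hyperdescent from pro-excision for stacks \cite{BKRS} and nil-invariance \cite{ES}, builds a smooth hypercover by equivariant resolution of singularities \cite{ATW}, and then applies the comparison theorem of \cite{HLP}.
None of these four results is used below.
We leave the singularities in place and make the group smaller.
The splitting principle brings us to a diagonalizable group $D$ acting on a ring $A$.
If $a \in A$ is a nonzero eigenfunction with character $\chi \neq 1$, then the Koszul complex of $a$ shows that the cases $(A/a, D)$ and $(A, \ker\chi)$ imply the case $(A,D)$.
By noetherian induction only trivial actions remain, and there the result follows from the known case of affine schemes.

The Koszul argument is modelled on the localization theorems of Segal \cite{Segal} and Thomason \cite{Thomason}; see \cite[Cor.~H]{KRconc} for a version in homotopy K-theory of singular stacks.
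Reduction to a maximal torus is classical.
It is used in the same form as here by Elmanto, Kubrak and Sosnilo \cite[proof of Thm.~6.2.1]{EKS}, who combine it with equivariant resolution and cdh descent to prove a completion theorem.

The reduction to a torus can also be carried out without nice stabilizers.
Call a stack $\sX$ \emph{perfect} if its perfect complexes are compact and generate $\Dqc(\sX)$.
The appendix, on which Theorem~\ref{thm:main} does not depend, proves:

\begin{thmX}\label{thm:quot}
  Let an affine algebraic group $G$ act on a derived algebraic space $X$ of finite type over $\bC$.
  If $[X/G]$ is perfect, then $\Perf([X/G])$ has the lattice property.
\end{thmX}

The hypothesis holds whenever $X$ is quasi-projective with a linearized action \cite[\S 3.3]{BFN}.
According to \cite{Khan}, Halpern-Leistner and Pomerleano conjectured the lattice property for quotients by arbitrary affine $G$.

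\section{Diagonalizable groups}

From now on stacks are derived and of finite type over $\bC$.
A stack satisfying the hypotheses of Theorem~\ref{thm:main} will be called \emph{nice}.
As in \cite{Khan}, we study the fibre $F$ of $\Ktop \otimes \bC \to \HP$, and we abbreviate $F(\Perf(-))$ to $F(-)$ on stacks and dg-algebras.
The functor $F$ is a localizing invariant (it sends exact sequences of categories to exact triangles), and its homotopy groups are $\bQ$-vector spaces.
We take the following facts as known.

\begin{enumerate}[label={(F\arabic*)},leftmargin=*,itemsep=0.4em]
  \item\label{F:sch}
  For a classical affine scheme $X$ of finite type, $F(X) \simeq 0$, and $\Ktop(X)$ is the complex K-theory of $X(\bC)$ (see \cite[Prop.~4.32]{Blanc}, \cite[Thm.~1.1]{Konovalov}).\footnote{%
    This input does rest on ordinary resolution of singularities.
    For instance, the vanishing for singular $X$ follows from the smooth case by Hironaka's theorem and cdh descent for schemes \cite[Thm.~A.2]{LT}.
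  }

  \item\label{F:trunc}
  For a connective dg-algebra $\Lambda$ over $\bC$, $F(\Lambda)$ vanishes if and only if $F(\pi_0\Lambda)$ does \cite[Cor.~5.6]{Konovalov}.

  \item\label{F:htp}
  For every $\sC$, the map $F(\sC) \to F(\sC \otimes \Perf(\bA^1))$ is invertible.
  For $\Ktop$ see \cite[Lem.~3.1]{AH}.
  For $\HP$ this is the usual K\"unneth argument \cite{Kassel}, the mixed complex of $\bC[t]$ being the sum of $\bC$ and a free mixed complex.

  \item\label{F:nis}
  Nice stacks are perfect, and on them every localizing invariant satisfies descent for representable Nisnevich covers, in particular for open covers (see \cite[Thms.~2.12(ii), 2.24]{KR}, \cite[Thm.~1.40, Rem.~2.15]{KhanK}).
\end{enumerate}

These will be used together with two formal remarks.
First, by additivity, tensor product makes $\pi_*F(\sX)$ a module over $\K_0(\sX)$.
If $f : \sY \to \sX$ is representable and $f_*$ preserves perfect complexes, the projection formula gives $f_*f^* = [f_*\sO_\sY]$.
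For such $f$ we conclude:
\begin{equation}\label{eq:push}
  \text{if $F(\sY) \simeq 0$, then $[f_*\sO_\sY]$ annihilates $\pi_*F(\sX)$.}
\end{equation}
Second, let $\sV$ be the total space of a vector bundle on a nice stack $\sX$.
Scaling is an $\bA^1$-homotopy from the identity of $\sV$ to the retraction onto the zero section.
By \ref{F:htp}, the projection and the zero section therefore induce inverse isomorphisms
\begin{equation}\label{eq:vb}
  F(\sX) \simeq F(\sV).
\end{equation}

Now let $D$ be a diagonalizable algebraic group with character group $M$, acting on an affine derived scheme $X = \Spec(A)$ of finite type.
Thus $A$ is $M$-graded, and each $\chi \in M$ defines a line bundle $\sL_\chi$ on $[X/D]$.
Before the induction we need two lemmas.
The first is a special case of the results of \cite{ES}, and has a short direct proof.

\begin{lem}\label{lem:cl}
  $F([X/D])$ vanishes if and only if $F([X_\cl/D])$ does.
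\end{lem}
\begin{proof}
  The $\sL_\chi$ generate $\Perf([X/D])$, and the mapping complexes between them are the graded pieces of $A$.
  Taking their direct sum and adjoining a unit gives a connective dg-algebra
  \[
    \Lambda = \Lambda(X) := \bC \oplus \bigoplus_{\chi,\psi \in M} \Hom(\sL_\chi, \sL_\psi).
  \]
  Let $e_\chi \in \Lambda$ be the identity of $\sL_\chi$.
  The modules $e_\chi\Lambda$ generate a copy of $\Perf([X/D])$ in $\Perf(\Lambda)$.
  The Verdier quotient is $\Perf(\bC)$, because in the exact triangle $\bigoplus_\chi e_\chi\Lambda \to \Lambda \to \bC$ the last term is right orthogonal to every $e_\chi\Lambda$.
  As $F(\bC) \simeq 0$, we get $F([X/D]) \simeq F(\Lambda(X))$.
  Since $\pi_0\Lambda(X) = \Lambda(X_\cl)$, we conclude by \ref{F:trunc}.
\end{proof}

The second lemma needs an argument only because $\HP$ does not commute with infinite sums in general.
The point is that the periodicity tower of $A$ is essentially constant.
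This is a theorem of Emmanouil \cite{Emmanouil}; we recover it from \ref{F:sch} by Gray's countability argument \cite{Gray}.

\begin{lem}\label{lem:triv}
  If $X$ is classical and $D$ acts trivially, then $F([X/D]) \simeq 0$.
\end{lem}
\begin{proof}
  Here $\Perf([X/D]) \simeq \bigoplus_M \Perf(A)$.
  Both $\Ktop$ and cyclic homology $\HC$ commute with direct sums (see \cite[Thm.~1.1]{Blanc} for the former), and $\HP \simeq \varprojlim_m \HC[-2m]$.
  Put $C_m = \Cofib(\HP(A) \to \HC(A)[-2m])$.
  By \ref{F:sch} we have to show that $\varprojlim_m \bigoplus_M C_m \simeq 0$.
  For this it is enough that, for each $n$, the tower $V_m = \pi_n C_m$ is pro-zero.

  Since $\varprojlim_m C_m \simeq 0$, both $\varprojlim V_m$ and $\varprojlim^1 V_m$ vanish.
  Each $V_m$ has countable dimension over $\bC$, because $A$ does and the groups $\HP_n(A)$ are finite-dimensional by \ref{F:sch}.
  Fix $m$ and let $I_k \subseteq V_m$ be the image of $V_k$ for $k \geq m$.
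  Then $\varprojlim^1 I_k = 0$, so $V_m \to \varprojlim_k V_m/I_k$ is surjective.
  Hence the $I_k$ stabilize, as the target would otherwise have uncountable dimension.
  As $m$ varies, the stable images form a tower of surjections with limit $\varprojlim V_m = 0$, so they are all zero.
\end{proof}

\begin{thm}\label{thm:diag}
  For all $D$ and $X$ as above, $F([X/D]) \simeq 0$.
\end{thm}
\begin{proof}
  By Lemma~\ref{lem:cl} we may take $X$ classical.
  By noetherian induction, first on $D$ and then on $X$, we may assume the theorem for all proper closed subgroups of $D$, and for the action of $D$ on all proper invariant closed subschemes of $X$.
  By Lemma~\ref{lem:triv} we may assume that $A$ contains a homogeneous element $a \neq 0$ of nontrivial weight.
  Write $\sX = [X/D]$ and view $a$ as a map $\sL_\chi \to \sO_\sX$, where $\chi \neq 1$.

  Let $i : \sZ \to \sX$ be the derived zero locus of $a$, so that $i_*\sO_\sZ = \Cofib(\sL_\chi \to \sO_\sX)$.
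  Its classical truncation is $[\Spec(A/a)/D]$, so $F(\sZ) \simeq 0$ by induction and Lemma~\ref{lem:cl}.
  Thus \eqref{eq:push} shows that
  \begin{equation}\label{eq:one}
    \text{$[\sL_\chi]$ acts as the identity on $\pi_*F(\sX)$.}
  \end{equation}
  By induction $F$ also vanishes on $\sX' := [X/\ker\chi]$.

  Suppose that $\chi$ has finite order $n$.
  Then $p : \sX' \to \sX$ is a $\mu_n$-torsor, with $p_*\sO_{\sX'} = \bigoplus_{k=0}^{n-1} \sL_\chi^{\otimes k}$.
  By \eqref{eq:push} and \eqref{eq:one}, the $\bQ$-vector space $\pi_*F(\sX)$ is annihilated by $n$, so it is zero.

  Suppose that $\chi$ has infinite order.
  Let $D$ act on $\bP^1$ by scaling through $\chi$, and consider the projection $q : \sP = [(X \times \bP^1)/D] \to \sX$ with its sections $s_0$ and $s_\infty$.
  The two standard charts of $\sP$ are line bundles over $\sX$, and their intersection is $[(X \times \bG_m)/D] \simeq \sX'$.
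  So Mayer--Vietoris and \eqref{eq:vb} give an isomorphism
  \[
    (s_0^*, s_\infty^*) : F(\sP) \to F(\sX) \oplus F(\sX).
  \]
  Let $\alpha \in \pi_*F(\sX)$.
  We have $s_\infty^* s_{0*}\alpha = 0$ since the sections are disjoint.
  The conormal bundle of $s_0$ is $\sL_\chi^{\pm 1}$, so $s_0^*s_{0*}\alpha = (1 - [\sL_\chi]^{\pm 1})\alpha = 0$ by \eqref{eq:one}.
  Hence $s_{0*}\alpha = 0$, and $\alpha = q_*s_{0*}\alpha = 0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

A stack is \emph{fundamental} if it is affine over some $B\GL_n$, i.e., of the form $[X/\GL_n]$ with $X$ an affine derived scheme.
Like \cite{Khan}, we use the local structure theorem of Alper, Hall, Halpern-Leistner and Rydh: every nice stack has a representable Nisnevich cover by a fundamental stack (see \cite[Thm.~1.9]{AHHLR}, and the paragraph following Thm.~1.13 there for the derived case).
Closed subgroups of nice groups are nice, so any stack representable over a nice stack is nice.

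\begin{lem}\label{lem:local}
  Let $\sX$ be nice, and let $\Phi$ be a Nisnevich sheaf of spectra on the stacks representable and \'etale over $\sX$.
  If $\Phi$ vanishes on the fundamental ones, then $\Phi(\sX) \simeq 0$.
\end{lem}
\begin{proof}
  Choose a representable Nisnevich cover $\sW \to \sX$ with $\sW$ fundamental.
  It suffices to show that $\Phi$ vanishes on each term $\sW_k$ of the \v{C}ech nerve.
  The map from $\sW_k$ to the fundamental stack $\sW^{k+1}$ is a base change of the diagonal $\sX \to \sX^{k+1}$.
  If $\sX$ has affine diagonal, $\sW_k$ is therefore fundamental and we are done.
  In general this map is representable and separated, so $\sW_k$ has affine diagonal and the previous case applies to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By \ref{F:nis} and Lemma~\ref{lem:local} we may assume that the nice stack $\sX$ is $[X/\GL_n]$ with $X$ affine.
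  Let $T \subseteq B \subseteq \GL_n$ be the subgroups of diagonal and upper triangular matrices, and consider
  \[
    [X/T] \xrightarrow{\ p\ } [X/B] \xrightarrow{\ q\ } \sX.
  \]
  Here $q$ is the bundle of complete flags $0 = \sF_0 \subset \cdots \subset \sF_n$ in the tautological vector bundle.
  The map $p$ parametrizes splittings of all the surjections $\sF_k \to \sF_k/\sF_{k-1}$, so it is a torsor under the vector bundle $\bigoplus_k (\sF_k/\sF_{k-1})^\vee \otimes \sF_{k-1}$.

  Over a fundamental stack any torsor under a vector bundle is trivial, because $\GL_n$ is linearly reductive over $\bC$.
  By \eqref{eq:vb}, Lemma~\ref{lem:local} thus applies to the sheaf
  \[
    \sU \mapsto \Cofib\big(F(\sU) \to F(\sU \times_{[X/B]} [X/T])\big)
  \]
  on the nice stack $[X/B]$ (compare \cite{HK} for homotopy K-theory).
  Hence $F([X/B]) \simeq F([X/T])$, which vanishes by Theorem~\ref{thm:diag}.
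  Since $q$ is smooth and projective with $q_*\sO \simeq \sO$, \eqref{eq:push} gives $F(\sX) \simeq 0$.

  Finally, the stacks in (i) are nice because their stabilizers are finite, and those in (ii) are nice because they are representable over the nice stack $BG$.
\end{proof}

\appendix
\section{Quotients by arbitrary affine groups}

\subsection{Bundles of affine lines}

For a quotient by $\GL_n$, niceness was used above to pass from $[X/T]$ to $[X/B]$.
The following statement is a substitute which does not require local triviality.

\begin{prop}\label{prop:line}
  Let an affine algebraic group $H$ act on a derived algebraic space $X$ of finite type, and on $\bA^1$ by affine transformations.
  If $\sY = [X/H]$ is perfect and $F([(X \times \bA^1)/H]) \simeq 0$, then $F(\sY) \simeq 0$.
\end{prop}
\begin{proof}
  The action on $\bA^1$ extends to a linear action on $\bP^1$ fixing $\infty$.
  Let $q : \sP = [(X \times \bP^1)/H] \to \sY$ be the projection, $\sZ \subseteq \sP$ the divisor at infinity, and $\sC \subseteq \Perf(\sP)$ the subcategory of complexes supported on $\sZ$.
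  As a projective bundle over $\sY$, the stack $\sP$ is perfect.
  The quasi-coherent complexes supported on $\sZ$ are generated by the objects $\sF \otimes \sO_\sZ$ with $\sF \in \Perf(\sP)$.
  By the localization theorem \cite[Thm.~2.1]{Neeman}, $\sC$ consists of the compact ones among them, and
  \[
    \sC \to \Perf(\sP) \to \Perf([(X \times \bA^1)/H])
  \]
  is exact.
  Therefore $F(\sC) \to F(\sP)$ is invertible.

  Linearize $\sO_{\bP^1}(-1)$ so that $H$ acts trivially on its fibre at $\infty$, and let $\sM$ be the resulting line bundle on $\sP$.
  We claim that $\sM$ acts as the identity on $\pi_*F(\sC)$, and hence on $\pi_*F(\sP)$.
  This suffices: since $q_*\sO \simeq \sO$ and $q_*\sM \simeq 0$, every $\alpha \in \pi_*F(\sY)$ then satisfies
  \[
    \alpha = q_*q^*\alpha = q_*([\sM] \cdot q^*\alpha) = 0.
  \]

  To prove the claim, let $w$ be a coordinate at $\infty$ and trivialize $\sO_{\bP^1}(-1)$ near $\infty$, ignoring the action.
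  On each infinitesimal neighbourhood $S_k = \Spec(\bC[w]/w^k)$, the linearization is then a function $c$ on $H \times S_k$ with
  \[
    c(hh', x) = c(h, h'x)\, c(h', x), \qquad c \equiv 1 \bmod w.
  \]
  As $c - 1$ is nilpotent, $c^t := \exp(t \log c)$ is a polynomial in $t$.
  It satisfies the same cocycle identity, compatibly in $k$.
  It thus defines a line bundle $\sM^t$ on the formal completion of $\sP \times \bA^1$ along $\sZ \times \bA^1$, which restricts to $\sO$ at $t = 0$ and to $\sM$ at $t = 1$.

  Restriction identifies quasi-coherent complexes supported on $\sZ \times \bA^1$ with quasi-coherent complexes on this formal completion (\cite[Prop.~7.1.3]{GR} and smooth descent).
  Tensoring with $\sM^t$ is an autoequivalence of that category, so it preserves the subcategory $\sC \otimes \Perf(\bA^1)$ of compact objects.
  We obtain a functor
  \[
    \sC \to \sC \otimes \Perf(\bA^1), \qquad \sF \mapsto \sF[t] \otimes \sM^t,
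  \]
  which specializes to the identity at $t = 0$ and to $- \otimes \sM$ at $t = 1$.
  By \ref{F:htp} these two functors induce the same map on $\pi_*F(\sC)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:quot}}

After embedding $G$ in $\GL_n$ and replacing $X$ by the derived algebraic space $X \times^G \GL_n$, we may assume that $G = \GL_n$.
Filter the unipotent radical of $B$ by normal subgroups $1 = U_0 \subset \cdots \subset U_N$ of $B$ with $U_k/U_{k-1} \simeq \bG_a$, and put $H_k = TU_k$.
Then $H_0 = T$, $H_N = B$, and $H_k$ acts on $H_k/H_{k-1} \simeq \bA^1$ by affine transformations, with
\[
  [X/H_{k-1}] \simeq [(X \times \bA^1)/H_k].
\]
Each $[X/H_k]$ is perfect, being affine over the flag bundle $[X/B]$ over the perfect stack $[X/\GL_n]$.
Theorem~\ref{thm:main} gives $F([X/T]) \simeq 0$, so $N$ applications of Proposition~\ref{prop:line} give $F([X/B]) \simeq 0$.
Applying \eqref{eq:push} to the flag bundle, we get $F([X/\GL_n]) \simeq 0$.
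\qed

\end{document}
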